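\documentclass[12pt]{amsart}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}

\begin{document}

\title[Maximizing metrics and minimal surfaces]
{Maximizing metrics and minimal surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fraser and Schoen that a metric maximizing the $k$-th normalized Steklov eigenvalue of a surface comes from a free boundary minimal surface in a ball. No eigenvalue is differentiated and no limit of eigenfunctions is taken. The proof consists of a pointwise inequality for the Dirichlet energy, the positivity of a $2\times 2$ matrix, and a separation in finite dimensions. It applies equally to closed surfaces and to conformal classes. We also verify on an explicit example that the theorem must allow branch points.
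\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected surface with nonempty boundary. For a smooth metric $g$ on $M$, a Steklov eigenfunction with eigenvalue $\sigma$ is a nonzero harmonic function $u$ with $\p_\eta u=\sigma u$ on $\p M$, where $\eta$ is the outward unit conormal. The eigenvalues, repeated according to multiplicity, form a sequence
\[
0=\sigma_0<\sigma_1\leq\sigma_2\leq\ldots\to\infty .
\]
The product $\sigma_k(g)L_g(\p M)$ of an eigenvalue with the boundary length is scale invariant. What does a metric that maximizes it look like?

Fraser and Schoen answered this for $k=1$ in \cite{FS2} and for every $k$ in \cite[Proposition 2.4]{FS3}. After rescaling, some $k$-th eigenfunctions of a maximizer are the coordinates of a conformal minimal immersion into a unit ball. This map is an isometry on the boundary and meets the sphere orthogonally, which is the {\it free boundary} condition. The proofs of this theorem and its relatives that we know all pass through a derivative of the eigenvalue:

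\vspace{2mm}

$\bullet$
For the Laplacian on closed surfaces the result goes back to Nadirashvili \cite{N} and to El Soufi and Ilias \cite{EI1,EI2}, who use analytic perturbation theory.

\vspace{2mm}

$\bullet$
Fraser and Schoen \cite{FS3} show that the eigenvalue is Lipschitz along a path of metrics and compute its derivative almost everywhere. They approximate $L^2$ variations by smooth ones, pass twice to a limit of eigenfunctions, and apply the Hahn--Banach theorem. Karpukhin and M\'etras \cite{KM} extend this scheme to critical metrics and to higher dimensions, and Longa \cite{L} adapts it to invariant eigenvalues.

\vspace{2mm}

$\bullet$
Petrides and Tewodrose \cite{PT} derive such results from a general computation of directional derivatives and Clarke subdifferentials of eigenvalues. See also Vinokurov \cite{V}.

\vspace{2mm}

We show that for maximizers this analysis can be left out. Trace-free changes of the metric and changes of the boundary length element give metrics whose quadratic forms lie above a {\it linear} family $Q+tR$, with no error term. If $R$ were positive on the $k$-th eigenspace, the gap to the next eigenvalue would make one of these metrics strictly better. So no $R$ is positive there, and linear algebra produces the map.

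Several ingredients are borrowed. The plan of proving that a form is not definite on the eigenspace and then using convexity is that of \cite{N,EI1,FS3}. The estimate for $Q+tR$ is a case of Finsler's lemma \cite{F}; see \cite{H} for quadratic forms on Hilbert space. The linear algebra is a theorem of the alternative going back to Dines \cite{D}. Its positive semidefinite multiplier is standard in eigenvalue optimization \cite{O}, and appears for the Steklov problem in \cite{CO}. Our contribution is to join these by a direct comparison of metrics. We prove both auxiliary facts where they are needed.

The word ``immersion'' requires a comment. The proof in \cite{FS3} produces a nonconstant, weakly conformal harmonic map, and the theorem is understood to allow interior branch points (see \cite[Remark 5.11]{CGGS}). This is unavoidable. In a computational study, Chen and Osting \cite{CO} found that branched double covers of the disk maximize $\sigma_1L$ in genus one with connected boundary.

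The paper has two further sections. Section \ref{section:structure} contains the whole proof of the theorem, followed by the versions for closed surfaces and for conformal classes. In Section \ref{section:branch}, which that proof does not use, we exhibit one double cover as a maximizer and show that every map by its first eigenfunctions is branched.

\section{The structure of maximizing metrics} \label{section:structure}

For a metric $g$ and a smooth function $u$ on $M$, put
\[
Q_g(u)=\int_M|\n u|_g^2\,da_g-\int_{\p M}u^2\,ds_g .
\]
We use the same letter for a quadratic form and its symmetric bilinear form, and we omit the subscript when the metric is $g_0$. Recall the variational characterization of the eigenvalues: if $u$ is orthogonal in $L^2(\p M)$ to all eigenfunctions with eigenvalue less than $\sigma$, then
\begin{equation}\label{eq:rayleigh}
\int_M|\n u|^2\,da\geq\sigma\int_{\p M}u^2\,ds .
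\end{equation}

\begin{proposition}[Fraser--Schoen] \label{prop:main}
Let $k\geq1$, and let $g_0$ maximize $\sigma_k(g)L_g(\p M)$ among all smooth metrics on $M$. Rescale $g_0$ so that $\sigma_k(g_0)=1$. Then there are linearly independent $k$-th eigenfunctions $u_1,\ldots,u_n$ such that $u=(u_1,\ldots,u_n)$ is a proper conformal minimal immersion of $M$ into the unit ball $B^n$, with at most finitely many branch points, all interior. The map $u$ satisfies the free boundary condition and is an isometry on $\p M$.
\end{proposition}

\begin{proof}
Let $E$ be the eigenspace of $g_0$ for the eigenvalue $1$. Consider the quadratic forms
\[
R(u)=\int_M h(\n u,\n u)\,da+\int_{\p M}fu^2\,ds ,
\]
where $h$ is a smooth trace-free symmetric $(0,2)$-tensor on $M$, and $f$ is a smooth function on $\p M$ with mean zero.

\begin{lemma}\label{lemma:main}
None of the forms $R$ is positive definite on $E$.
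\end{lemma}

\begin{proof}
Fix $h$ and $f$. For small $t>0$ let $g$ be a metric conformal to $g_0-th$, with the conformal factor chosen so that $ds_g=(1-tf)\,ds$. Then $L_g(\p M)=L_{g_0}(\p M)$, so $\sigma_k(g)\leq1$ by maximality. At any point, take a $g_0$-orthonormal frame in which $h=\operatorname{diag}(\mu,-\mu)$, and write $\n u=(p,q)$. Since $|\n u|^2_g\,da_g$ does not depend on the conformal factor,
\[
|\n u|_g^2\,da_g
=\frac{(1+t\mu)p^2+(1-t\mu)q^2}{\sqrt{1-t^2\mu^2}}\,da
\geq\big(|\n u|^2+t\,h(\n u,\n u)\big)\,da .
\]
Hence $Q_g\geq Q+tR$.

Let $W$ be the space of smooth functions orthogonal in $L^2(\p M,ds)$ to the eigenfunctions of $g_0$ with eigenvalue less than $1$. It has codimension at most $k$. The eigenfunctions of $g$ for $\sigma_0(g),\ldots,\sigma_k(g)$ span a space of dimension $k+1$ on which $Q_g\leq0$. So for every small $t>0$ there is a nonzero $u\in W$ with
\begin{equation}\label{eq:nonpositive}
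Q(u)+tR(u)\leq0 .
\end{equation}

Now suppose that $R$ is positive definite on $E$. By \eqref{eq:rayleigh} with $\sigma=1$, the quantity $\|u\|=(\int_M|\n u|^2\,da)^{1/2}$ is a norm on $W$, and $|R(u,u')|\leq C\|u\|\,\|u'\|$ on $W$ for some $C$. Split $u\in W$ as $v+w$, with $v\in E$ and with $w\in W$ orthogonal to $E$ in $L^2(\p M)$. Green's formula gives $Q(v,\cdot)=0$, so $Q(u)=Q(w)$. There is a constant $c>0$, independent of $u$, with
\[
R(v)\geq c\|v\|^2,\qquad Q(w)\geq c\|w\|^2 .
\]
The first inequality holds because $\dim E<\infty$. The second follows from \eqref{eq:rayleigh}, with $\sigma$ the smallest eigenvalue greater than $1$. Therefore
\[
Q(u)+tR(u)\geq tc\,\|v\|^2-2tC\,\|v\|\,\|w\|+(c-tC)\,\|w\|^2 .
\]
The right side is positive definite in $(\|v\|,\|w\|)$ once $t>0$ is so small that $c(c-tC)>tC^2$. This contradicts \eqref{eq:nonpositive}.
\end{proof}

The restrictions $R|_E$ form a linear subspace of the finite-dimensional space of quadratic forms on $E$. By the lemma, this subspace misses the open convex cone of positive definite forms. So some linear functional $\ell$ vanishes on the subspace and is positive on the cone. Representing $\ell$ by a symmetric matrix and diagonalizing, we get a basis $e_i$ of $E$ with $\ell(S)=\sum a_iS(e_i)$ for every form $S$. Positivity on the cone forces the $a_i$ to be nonnegative and not all zero. Let $u_1,\ldots,u_n$ be the functions $\sqrt{a_i}\,e_i$ with $a_i>0$. They are independent, and $\sum R(u_i)=0$ for every $R$. In other words, $u=(u_1,\ldots,u_n)$ satisfies
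\[
\int_M\Big\langle h,\sum du_i\otimes du_i\Big\rangle\,da+\int_{\p M}f\,|u|^2\,ds=0
\]
for all trace-free $h$ and all $f$ of mean zero. Take $h$ to be the trace-free part of $\sum du_i\otimes du_i$, and $f$ to be $|u|^2$ minus its mean over $\p M$. The identity becomes $\int_M|h|^2\,da+\int_{\p M}f^2\,ds=0$, so $h=0$ and $f=0$. Since $u$ is harmonic and nonzero, its boundary values are not all zero. After multiplying $u$ by a constant we thus have
\begin{equation}\label{eq:conformal}
\sum du_i\otimes du_i=\tfrac12|\n u|^2g_0\ \mbox{ on }M,
\qquad |u|=1\ \mbox{ on }\p M .
\end{equation}

On $\p M$ we have $\p_\eta u=u$, a unit vector. So the conformal factor in \eqref{eq:conformal} equals $1$ there, $u$ is an isometry on $\p M$, and the conormal of the image is the position vector. This last statement is the free boundary condition. The strong maximum principle gives $|u|<1$ in the interior. A conformal harmonic map is a minimal immersion wherever $du\neq0$. Finally, the zeros of $du$ stay away from $\p M$, and they are isolated because $\p u/\p z$ is holomorphic in a conformal coordinate $z$. Hence there are only finitely many.
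\end{proof}

The other three results on maximizers in \cite[Section 2]{FS3} follow in the same way. Let $\lambda_k$ denote the $k$-th nonzero eigenvalue of the Laplacian on a closed connected surface, and let $A$ denote the area.

\begin{proposition}\label{prop:closed}
Let $g_0$ maximize $\lambda_kA$ among all smooth metrics on a closed surface $M$, and rescale it so that $\lambda_k(g_0)=2$. Then some independent $k$-th eigenfunctions define an isometric minimal immersion of $M$ into a unit sphere.
\end{proposition}

\begin{proof}
Repeat the proof above with $\int_{\p M}(\cdot)\,ds$ replaced by $2\int_M(\cdot)\,da$, so that the eigenvalues are $\lambda_i/2$. Now $f$ is a function on $M$ with mean zero, and the conformal factor of $g$ is fixed by $da_g=(1-tf)\,da$. We obtain \eqref{eq:conformal} with $|u|=1$ on all of $M$. Since $\Delta u=-2u$, we have $0=\frac12\Delta|u|^2=|\n u|^2-2$. So $u$ is an isometric immersion. It is minimal in the sphere because $\Delta u$ is normal to the sphere.
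\end{proof}

\begin{proposition}\label{prop:class}
If $g_0$ maximizes $\lambda_kA$ in its conformal class on a closed surface, then some independent $k$-th eigenfunctions define a harmonic map to a unit sphere with energy density $\lambda_k/2$. If $g_0$ maximizes $\sigma_kL$ in its conformal class on a surface with boundary, then some independent $k$-th eigenfunctions define a harmonic map $(M,\p M)\to(B^n,\p B^n)$ whose Hopf differential is real on $\p M$.
\end{proposition}

\begin{proof}
Use only $h=0$ in the two preceding proofs, so that $g$ is conformal to $g_0$. We obtain $|u|=1$ on $M$ in the first case and on $\p M$ in the second. In the first case $\Delta u=-\lambda_ku$ shows that $u$ is harmonic as a map to the sphere and that $|\n u|^2=\lambda_k$. In the second, with $T$ the unit tangent of $\p M$, we have $\p_\eta u\cdot\p_Tu=\sigma_k\,u\cdot\p_Tu=0$. This is the condition on the Hopf differential.
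\end{proof}

\section{A maximizer with branch points} \label{section:branch}

In this section we show that branch points cannot be excluded from Proposition \ref{prop:main}. The phenomenon is the one found in \cite{CO}, and we check a single instance of it by hand. We use the bound
\begin{equation}\label{eq:upper}
\sigma_1(g)L_g(\p M)\leq2\pi(\gamma+b),
\end{equation}
valid for every smooth metric on a compact orientable surface of genus $\gamma$ with $b$ boundary components \cite[Theorem 2.3]{FS1}.

Let $r=2/3$ and
\[
M=\{(z,w)\in\mathbb{C}^2:\ w^2=z^3-r^3,\ |z|\leq1\}.
\]
The function $z$ makes $M$ a double cover of the unit disk, branched at the three points where $w=0$. So $M$ has genus one and connected boundary. Let $g_0$ be any smooth conformal metric on $M$ with $ds=|dz|$ on $\p M$.

\begin{proposition}\label{prop:branch}
The metric $g_0$ maximizes $\sigma_1L$, and its first eigenspace is spanned by $\operatorname{Re}z$ and $\operatorname{Im}z$. In particular, no map by first eigenfunctions is an immersion at the points where $w=0$.
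\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$. The commuting maps $(z,w)\mapsto(z,-w)$ and $(z,w)\mapsto(\zeta z,w)$ are conformal and preserve $ds$, so they act on each eigenspace. Eigenfunctions that are even in $w$ descend to the disk, the singularities at the three branch values being removable. They contribute the eigenvalues $0,1,1,2,2,\ldots$, and the eigenvalue $1$ belongs to $\operatorname{Re}z$ and $\operatorname{Im}z$. It suffices to show that odd eigenfunctions have eigenvalue greater than $1$. For then $\sigma_1L=4\pi$, which is the maximum by \eqref{eq:upper}, and $dz=0$ where $w=0$.

We allow complex values and extend $Q$ as a Hermitian form. By diagonalizing the rotation, and conjugating if necessary, we need only consider an odd eigenfunction $\phi$ with $\phi(\zeta z,w)=\zeta^j\phi(z,w)$, where $j=0$ or $1$. We must show that $Q(\phi)>0$.

The region $|z|<r$ consists of two disks, on which $\phi$ differs by a sign. On one of them write
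\[
\phi=\sum_{n\in j+3\Z}a_n(|z|/r)^{|n|}e^{in\theta},\qquad\theta=\arg z .
\]
The two disks together contribute $4\pi\sum|n||a_n|^2$ to $Q(\phi)$.

The region $|z|>r$ is an annulus, parametrized by
\[
z=e^{s+i\theta},\qquad w=e^{3(s+i\theta)/2}\sqrt{1-r^3/z^3},
\]
with $\log r<s\leq0$ and $\theta\in\R/4\pi\Z$. Adding $2\pi/3$ to $\theta$ sends $(z,w)$ to $(\zeta z,-w)$. Hence $\phi=\sum c_m(s)e^{im\theta}$ with $m\in j+\frac32+3\Z$. Put $b_m=c_m(\log r)$. The function $y=\cosh ms+m^{-1}\sinh ms$ is positive on $[\log r,0]$, since $\log r>-1$. It satisfies $y''=m^2y$ and $y(0)=y'(0)=1$. Integrating the identity
\[
|c_m'|^2+m^2|c_m|^2=\Big|c_m'-\frac{y'}{y}c_m\Big|^2+\Big(\frac{y'}{y}|c_m|^2\Big)'
\]
gives
\[
\int_{\log r}^0\big(|c_m'|^2+m^2|c_m|^2\big)\,ds-|c_m(0)|^2\geq\kappa_{|m|}|b_m|^2,
\]
where, for $m>0$,
\[
\kappa_m=-\frac{y'}{y}(\log r)=m\,\frac{1-x_m}{1+x_m},\qquad x_m=\frac{m+1}{m-1}\,r^{2m}.
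\]
Adding the contributions of the two regions, we find
\begin{equation}\label{eq:modes}
\frac{Q(\phi)}{4\pi}\geq\sum|n||a_n|^2+\sum\kappa_{|m|}|b_m|^2 .
\end{equation}
Here $\kappa_{1/2}=-\frac32$ and $\kappa_{3/2}=-\frac{39}{134}>-\frac3{10}$. For $m>1$ the number $x_m$ is positive and decreasing, with $x_{5/2}<\frac13$ and $x_{9/2}<\frac15$. So $\kappa_m\geq\frac54$ for $m\geq\frac52$, and $\kappa_m\geq3$ for $m\geq\frac92$.

The arc $s=\log r$, $0<\theta<2\pi/3$ of the annulus borders one of the two disks, and we take this to be the disk used above. On the arc,
\[
\sum a_ne^{in\theta}=\sum b_me^{im\theta},
\]
and both families of exponentials are orthonormal bases for the measure $3\,d\theta/2\pi$. Let
\[
X^2=\sum_{|m|\leq3/2}|b_m|^2,\qquad Y^2=\sum_{|m|>3/2}|b_m|^2 .
\]
Then $X^2+Y^2=\sum|a_n|^2$, which is positive because $\phi$ cannot vanish on a disk. The modes in $X$ are $m=-\frac12$ if $j=1$, and $m=\pm\frac32$ if $j=0$. Each has $|m-j|=\frac32$, so its inner product with $e^{ij\theta}$ has modulus $2/\pi$. Set $P=4/\pi^2$ if $j=1$ and $P=8/\pi^2$ if $j=0$. Then for all $\alpha,\beta>0$,
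\begin{equation}\label{eq:overlap}
|a_j|^2\leq\big(\sqrt P\,X+\sqrt{1-P}\,Y\big)^2
\leq\Big(\frac P\alpha+\frac{1-P}\beta\Big)\big(\alpha X^2+\beta Y^2\big).
\end{equation}

If $j=1$, then $\sum|n||a_n|^2\geq2(X^2+Y^2)-|a_1|^2$, and the modes in $Y$ have $|m|\geq\frac52$. If $j=0$, then $\sum|n||a_n|^2\geq3(X^2+Y^2-|a_0|^2)$, and the modes in $Y$ have $|m|\geq\frac92$. In the two cases \eqref{eq:modes} gives, respectively,
\[
\frac{Q(\phi)}{4\pi}\geq\frac12X^2+\frac{13}4Y^2-|a_1|^2,
\qquad
\frac{Q(\phi)}{12\pi}\geq\frac9{10}X^2+2Y^2-|a_0|^2 .
\]
Apply \eqref{eq:overlap} with $(\alpha,\beta)=(\frac12,\frac{13}4)$ and $(\frac9{10},2)$. The factor $P/\alpha+(1-P)/\beta$ is then
\[
\frac1{13}\Big(4+\frac{88}{\pi^2}\Big)
\qquad\mbox{and}\qquad
\frac1{18}\Big(9+\frac{88}{\pi^2}\Big).
\]
Both numbers are less than $1$ because $88<9\pi^2$. Hence $Q(\phi)>0$.
\end{proof}

\end{document}
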